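\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sone}{\mathbb{S}^{1}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Simultaneous uniformization]{Simultaneous uniformization does not require quasiconformal equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bers proved that two quasiconformally equivalent Riemann surfaces are uniformized by a single Kleinian group whose limit set is a Jordan curve. We show that it is enough for the surfaces to be homeomorphic, provided that they have bounded geometry, uniformly distributed handles, and either finitely many ends or a Cantor set of ends. This includes all non-planar infinite regular covers of closed surfaces. The group exists and is unique for a generic marking, but it can fail to exist for other markings. Our main tool is the notion of a barrier, a system of curves lined with handles along which the two surfaces look alike.
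\end{abstract}

\maketitle

\section{Introduction}

Let $X=\D/G$ and $Y=\D/G'$ be hyperbolic Riemann surfaces, where $G$ and $G'$ are Fuchsian groups of the first kind, and let $\D^{*}$ be the exterior of $\overline{\D}$ in the Riemann sphere $\C_{\infty}$. An orientation-preserving homeomorphism $\phi\colon X\to Y$ induces an isomorphism $a\mapsto a'$ from $G$ to $G'$. We call $\phi$ \textit{uniformizable} if there are conformal maps $f$ of $\D$ and $g$ of $\D^{*}$ onto the two sides of a Jordan curve, and a representation $\rho$ of $G$ by M\"obius transformations, with
\begin{equation}\label{eq:equiv}
f\circ a=\rho(a)\circ f,\qquad g\circ a'=\rho(a)\circ g\qquad\text{for all }a\in G.
\end{equation}
In this case $\rho(G)$ is a Kleinian group whose limit set is the curve. The quotient of one side is $X$, the quotient of the other is the mirror image of $Y$, and we say that $\rho(G)$ \textit{simultaneously uniformizes} $X$ and $Y$. The conformal welding $g^{-1}\circ f$ is the boundary map of $\phi$.

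Bers' simultaneous uniformization theorem \cite{Bers} says that every quasiconformal $\phi$ is uniformizable. In particular, any two homeomorphic closed hyperbolic surfaces can be simultaneously uniformized. For surfaces of infinite type this conclusion does not follow, because homeomorphic surfaces need not be quasiconformally equivalent. The problem we study is whether it still holds.

A \textit{handle} is a pair of simple closed geodesics that cross exactly once. A non-compact hyperbolic surface has \textit{uniform handles} if its injectivity radius is bounded below and every point lies within bounded distance of a handle of bounded length. Our main result solves the problem for such surfaces.

\begin{theorem}\label{thm:main}
Let $X$ and $Y$ be homeomorphic Riemann surfaces with uniform handles, whose space of ends is finite or a Cantor set. Then $X$ and $Y$ are simultaneously uniformized by a Kleinian group whose limit set is a Jordan curve.
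\end{theorem}

A non-planar infinite regular cover of a closed hyperbolic surface contains a handle, whose translates come within bounded distance of every point. By Hopf's theorem it has one end, two ends or a Cantor set of ends. This gives the following.

\begin{corollary}\label{cor:covers}
Any two homeomorphic non-planar infinite regular covers of closed hyperbolic surfaces can be simultaneously uniformized.
\end{corollary}

The two deck groups are unrelated. For example, a $\Z^{2}$-cover and a $\Z^{3}$-cover both have one end and infinite genus, so they are homeomorphic. Brownian motion is recurrent on the first and transient on the second \cite{LS}, so they are not quasiconformally equivalent. Nevertheless, they appear on the two sides of one invariant Jordan curve.

Earlier extensions of Bers' theorem either weaken the conclusion or keep some control of the dilatation. Hamilton introduced generalized conformal welding \cite{Ham91} and applied it to the simultaneous uniformization of topologically equivalent surfaces \cite{Ham94}. In that setting the two invariant domains need not be Jordan domains. David's theorem \cite{David} produces a Jordan curve when the dilatation of the lift of $\phi$ is exponentially integrable, and Matsuda \cite{Matsuda} used it to construct groups on the Bers boundary of certain surfaces of infinite type. In a different direction, Mj and Mukherjee \cite{MM} uniformize pairs of finite area orbifolds by algebraic correspondences. Without a group, Bishop \cite{Bishop} proved that the very irregular log-singular circle homeomorphisms are weldings, but his curves are highly non-unique and come with no equivariance. We know of no earlier result that gives a Jordan limit set for all pairs in a class like that of Corollary \ref{cor:covers}.

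Let $\Map(X,Y)$ be the space of isotopy classes of orientation-preserving homeomorphisms from $X$ to $Y$. We will obtain Theorem \ref{thm:main} from a more precise statement.

\begin{theorem}\label{thm:generic}
Let $X,Y$ be as in Theorem \ref{thm:main}. There is a dense $G_{\delta}$ subset of $\Map(X,Y)$ all of whose elements are uniformizable. For each of them the pair $(f,g)$ is unique up to a M\"obius transformation, and the curve has zero area.
\end{theorem}

Rodriguez \cite{Rod} proved that a circle homeomorphism $\phi$ is always a composition of two weldings, by choosing a map $h$ so that $h$ and $\phi\circ h^{-1}$ are both log-singular. The same device turns Theorem \ref{thm:generic} into an equivariant factorization theorem.

\begin{corollary}\label{cor:two}
Let $X,Y$ be as in Theorem \ref{thm:main}. Every orientation-preserving homeomorphism $X\to Y$ is the composition of two uniformizable homeomorphisms $X\to X\to Y$.
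\end{corollary}

One factor is not enough, so the marking in Theorem \ref{thm:main} does have to be chosen.

\begin{theorem}\label{thm:bad}
Every Riemann surface with uniform handles has an orientation-preserving self-homeomorphism that is not uniformizable.
\end{theorem}

Since $X$ and $Y$ may have very different geometry, we do not try to control $\phi$ on most of $X$. We only control it on a sparse sequence of curves with handles attached, which we call \textit{barriers}. A handle that is short in both surfaces forces $f$ and $g$ to pass near the same point at the same scale. A barrier puts such handles on both sides of every ray that crosses it, and this encloses the end of the ray in a small loop. Whether Theorem \ref{thm:main} holds for all surfaces of the first kind is a question that we do not settle.

Here is an outline of what follows.

\textbf{Section \ref{sec:prelim}:} We fix notation, construct weak solutions of \eqref{eq:equiv}, and recall a criterion for quasiconformality.

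\textbf{Section \ref{sec:barriers}:} We define gates and barriers, and prove that a homeomorphism with enough barriers is uniquely uniformizable.

\textbf{Section \ref{sec:finding}:} We construct barriers and prove Theorems \ref{thm:main} and \ref{thm:generic} and Corollary \ref{cor:two}.

\textbf{Section \ref{sec:bad}:} We prove Theorem \ref{thm:bad}.

\section{Preliminaries}\label{sec:prelim}

From now on $X$ and $Y$ have uniform handles, and all homeomorphisms preserve orientation. We write $d$ for hyperbolic distance, $y^{*}=1/\overline{y}$, and $a^{+}$ for the attracting fixed point of a loxodromic map $a$.

\subsection{Fuchsian groups and mapping classes}

The groups $G$ and $G'$ are purely hyperbolic, because the injectivity radius is bounded below. They are of the first kind, because every point is within bounded distance of a closed geodesic. In particular, the axis of any element of $G$ is crossed by the axis of another one. We conjugate $G$ so that $0$ lies on a lift $\widetilde{\alpha}_{0}$ of a simple closed geodesic $\alpha_{0}\subset X$.

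Let $K\supset\alpha_{0}$ be a compact connected subsurface of positive genus with essential boundary. Let $\widetilde{K}$ be the component of its preimage that contains $0$, let $G_{K}$ be the stabilizer of $\widetilde{K}$, and let $\Lambda_{K}$ be the limit set of $G_{K}$. The group $G_{K}$ is free and convex cocompact, so every point of $\Lambda_{K}$ is conical. The components of $\Sone\setminus\Lambda_{K}$, which we call \textit{gaps}, correspond to the boundary lines of $\widetilde{K}$. As $K$ exhausts $X$, the length of the longest gap tends to zero.

The map $a^{+}\mapsto(a')^{+}$ preserves cyclic order, as one sees on each $G_{K}$. It therefore extends to a circle homeomorphism $h$, the \textit{boundary map} of $\phi$.

A neighborhood basis of $[\phi]$ in $\Map(X,Y)$ consists of the sets of classes that have a representative equal to $\phi$ on a given compact set. With this topology $\Map(X,X)$ is a Polish group \cite{AV}, and $\Map(X,Y)$ is a homeomorphic copy of it.

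\subsection{Weak solutions}

Let $f$ and $g$ be univalent meromorphic functions on $\D$ and $\D^{*}$ with disjoint images. We call $(f,g)$ a \textit{weak solution} for $\phi$ if \eqref{eq:equiv} holds for some $\rho$. It is a \textit{solution} if the images are the two sides of a Jordan curve. Both notions depend only on the isotopy class of $\phi$.

A triple $(a,a',A)$, with $a,a'\in\Aut(\D)$ and $A$ M\"obius, is \textit{compatible} with $(f,g)$ if $f\circ a=A\circ f$ and $g\circ a'=A\circ g$. We will often use the following observation about two compatible triples $(a,a',A)$ and $(b,b',B)$.
\begin{equation}\label{eq:nofix}
\parbox{0.82\textwidth}{If $a,b$ are hyperbolic and have no common fixed point, then $A,B$ have no common fixed point.}
\end{equation}
Indeed, $f$ conjugates $\langle a,b\rangle$ to $\langle A,B\rangle$. The first group contains a non-abelian free group, while the stabilizer of a point of $\C_{\infty}$ is solvable.

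\begin{lemma}\label{lem:compact}
Let $(f_{n},g_{n})$ be pairs of univalent maps with disjoint images. For each $k$ in a countable set, let $(a_{k,n},a'_{k,n},A_{k,n})$ be compatible with $(f_{n},g_{n})$ for large $n$, with $a_{k,n}\to a_{k}$ and $a'_{k,n}\to a'_{k}$ in $\Aut(\D)$. Suppose that two of the $a_{k}$ are hyperbolic with no common fixed point. Then there are M\"obius maps $M_{n}$ such that, along a subsequence, $M_{n}f_{n}$ and $M_{n}g_{n}$ converge locally uniformly to univalent maps with disjoint images. Moreover $M_{n}A_{k,n}M_{n}^{-1}$ converges to a M\"obius map $A_{k}$, and $(a_{k},a'_{k},A_{k})$ is compatible with the limit pair.
\end{lemma}

\begin{proof}
Choose $M_{n}$ so that $M_{n}f_{n}(z)=1/z+O(z)$ at $0$. Such maps form a compact family of univalent maps, and they omit only values in $\{|w|\leq2\}$. So along a subsequence $M_{n}f_{n}$ converges to a univalent map, and $M_{n}g_{n}$ converges to a map that is univalent or constant. The relation $A_{k,n}f_{n}=f_{n}a_{k,n}$ shows that $M_{n}A_{k,n}M_{n}^{-1}$ converges, and both relations pass to the limit. A constant limit of $M_{n}g_{n}$ would be fixed by every $A_{k}$. This contradicts \eqref{eq:nofix}, whose proof only used the first map. The limits have disjoint images by Hurwitz's theorem.
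\end{proof}

\begin{lemma}\label{lem:lox}
Let $(a,a',A)$ and $(b,b',B)$ be compatible with $(f,g)$, where $a,b,a',b'$ are hyperbolic and the axes of $a$ and $b$ cross. Then $A$ is loxodromic. The map $f$ tends to $A^{+}$ along any geodesic ending at $a^{+}$, and $g$ tends to $A^{+}$ along any geodesic ending at $(a')^{+}$.
\end{lemma}

\begin{proof}
The maps $A$ and $B$ act freely and discontinuously on $f(\D)$ and on $g(\D^{*})$. So they are not elliptic, and their fixed points lie outside both domains.

Suppose that $A$ is parabolic with fixed point $p$. The image of the axis of $a$, together with $p$, is a Jordan curve $J$. The image of the axis of $b$ crosses $J$ once, so its two ends lie on opposite sides of $J$. These ends converge to fixed points of $B$. The fixed points of $B$ also lie in the closure of $g(\D^{*})$, and $g(\D^{*})$ lies on one side of $J$. Hence $B$ has a fixed point on $J$, which can only be $p$. This contradicts \eqref{eq:nofix}.

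Finally, the tail of a geodesic ending at $a^{+}$ lies in $\bigcup_{m\geq0}a^{m}(Q)$ for a closed disk $Q\subset\D$, and $f(a^{m}Q)=A^{m}f(Q)\to A^{+}$. The same argument applies to $g$.
\end{proof}

The next statement is of the type considered by Hamilton \cite{Ham94}, and we claim no novelty for it.

\begin{proposition}\label{prop:weak}
Every homeomorphism $\phi\colon X\to Y$ has a weak solution.
\end{proposition}

\begin{proof}
Let $K_{n}$ exhaust $X$. The compact bordered surfaces uniformized by $G_{K_{n}}$ and by its image in $G'$ admit a diffeomorphism inducing $a\mapsto a'$. Lift it and reflect, to get a quasiconformal map $w_{n}$ of $\D^{*}$ with $w_{n}a=a'w_{n}$ for $a\in G_{K_{n}}$. Let $W_{n}$ be a quasiconformal map of the sphere that is conformal on $\D$ and has the Beltrami coefficient of $w_{n}$ on $\D^{*}$. Then $f_{n}=W_{n}|_{\D}$ and $g_{n}=W_{n}\circ w_{n}^{-1}$ are conformal, and $(a,a',W_{n}aW_{n}^{-1})$ is compatible with them for $a\in G_{K_{n}}$. Now apply Lemma \ref{lem:compact}.
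\end{proof}

\subsection{Eccentricity and Schottky groups}

The \textit{eccentricity} of an open set $A$ is the infimum of the numbers $M$ such that $B\subset A\subset MB$ for some disk $B$. The following two results are needed only for the statements about uniqueness and area.

\begin{theorem}[Ntalampekos \cite{Nta1,Nta2}]\label{thm:ecc}
Let $F$ be a homeomorphism of $\C_{\infty}$, let $E$ be a countable union of quasicircles, and let $M<\infty$. Suppose that every point outside $E$ has arbitrarily small open neighborhoods $A$ such that $A$ and $F(A)$ have eccentricity at most $M$. Then $F$ is quasiconformal.
\end{theorem}

This is proved in \cite{Nta1} for exceptional sets of the class CNED. That class contains quasicircles and countable unions of its compact members \cite{Nta2}. See also \cite[Section 4]{NY}.

\begin{theorem}[Maskit \cite{Maskit}]\label{thm:schottky}
A finitely generated, free, purely loxodromic Kleinian group with non-empty domain of discontinuity is a Schottky group.
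\end{theorem}

Schottky groups of equal rank are quasiconformally conjugate, so the limit set of such a group lies on a quasicircle.

\section{Gates and barriers}\label{sec:barriers}

In this section we give a condition on $\phi$ under which every weak solution is a solution. We normalize weak solutions by $f(0)=\infty$, and for $x,y\in\D$ we set
$$ r(x)=\dist\big(f(x),\partial f(\D)\big),\qquad r^{*}(y)=\dist\big(g(y^{*}),\partial g(\D^{*})\big).$$
Note that $r(x)\to0$ as $|x|\to1$.

\begin{definition}[Pairs and gates]
Let $x,y\in\D$. Two elements $a,b\in G$ form an \textit{$L$-pair at $(x,y)$} if their axes cross, $a$ and $b$ move $x$ by at most $L$, and $a'$ and $b'$ move $y$ by at most $L$.

An \textit{$L$-gate at $(x,y)$} for a point $\xi\in\Sone$ consists of six $L$-pairs $(a_{k},b_{k})$ at $(x,y)$ with the following properties. The $a_{k}$ have distinct axes, the points $a_{1}^{+},\dots,a_{6}^{+}$ are in cyclic order, and for $i=1,2,3$ the geodesic $\sigma_{i}$ from $a_{i}^{+}$ to $a_{7-i}^{+}$ separates $0$ from $\xi$.
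\end{definition}

Fix a gate and a weak solution. Let $U_{i}$ be the side of $\sigma_{i}$ that faces $\xi$. Let $\sigma_{i}^{*}$ and $U_{i}^{*}$ be the geodesic and the half-plane in $\D^{*}$ that correspond to $\sigma_{i}$ and $U_{i}$ under $h$. By Lemma \ref{lem:lox} and \eqref{eq:nofix},
$$ J_{i}=f(\sigma_{i})\cup g(\sigma_{i}^{*})\cup\{\rho(a_{i})^{+},\rho(a_{7-i})^{+}\}$$
is a Jordan curve in $\C$. Let $D_{i}$ be its bounded side. We claim that
\begin{equation}\label{eq:inside}
f(U_{i})\cup g(U_{i}^{*})\subset D_{i}.
\end{equation}
The map $f$ sends the two sides of $\sigma_{i}$ to different sides of $J_{i}$, and $f(0)=\infty$, so $f(U_{i})\subset D_{i}$. Now take $a\in G$ whose axis differs from those of the $a_{k}$, with $a^{+}$ in the open arc that borders $U_{i}$. The point $\rho(a)^{+}$ is not on $J_{i}$, and it lies in the closures of both $f(U_{i})$ and $g(U_{i}^{*})$. This proves \eqref{eq:inside}.

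\begin{lemma}[Gates give small loops]\label{lem:gate}
For every weak solution and every $L$ there is $H$ such that the following hold whenever $d(0,x)\geq H$.
\begin{enumerate}[label=(\alph*)]
\item If there is an $L$-pair at $(x,y)$, then
$$|f(x)-g(y^{*})|\leq Hr(x)\qquad\text{and}\qquad H^{-1}\leq r^{*}(y)/r(x)\leq H.$$
\item For any $L$-gate at $(x,y)$, at least two of the three domains $D_{i}$ satisfy
\begin{equation}\label{eq:fat}
\diam D_{i}\leq Hr(x),\quad D_{i}\cap f(\D)\text{ contains a disk of radius }r(x)/H.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that (a) or (b) fails with $H=n$ at points $(x_{n},y_{n})$ with $d(0,x_{n})\geq n$. Choose $T_{n},T'_{n}\in\Aut(\D)$ with $T_{n}(0)=x_{n}$ and $T'_{n}(0)=y_{n}$. Conjugate the elements of the $n$-th pair or gate by $T_{n}$, and their images in $G'$ by $T'_{n}$. The conjugates move $0$ by at most $L$, so we may assume that they converge.

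By the lower bound on the injectivity radius, there is $\delta>0$ such that a word in these conjugates is either trivial or moves every point by at least $\delta$. Hence on each side the limits generate a discrete, purely hyperbolic group, and non-commuting elements have non-commuting limits. Such limits have no common fixed point. So crossing axes still cross in the limit. In the case of a gate, the six attracting points remain distinct and in the same cyclic order on both sides.

Lemma \ref{lem:compact} now gives M\"obius maps $M_{n}$ with
$$ M_{n}fT_{n}\to f_{\infty},\qquad M_{n}gT'_{n}\to g_{\infty},$$
where the limits are univalent and have disjoint images. After composing $M_{n}$ with rotations of the sphere and passing to a subsequence, we may assume $M_{n}(\infty)=\infty$. Thus $M_{n}(z)=\lambda_{n}z+c_{n}$. The pole $T_{n}^{-1}(0)$ tends to $\Sone$, so by Hurwitz's theorem $f_{\infty}$ and $g_{\infty}$ are finite everywhere.

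The numbers $|\lambda_{n}|r(x_{n})$ and $|\lambda_{n}|r^{*}(y_{n})$ are bounded below, because the limits are univalent. They are at most $|\lambda_{n}||f(x_{n})-g(y_{n}^{*})|$, which converges to $|f_{\infty}(0)-g_{\infty}(\infty)|$. So all three quantities in (a) are comparable to $1/|\lambda_{n}|$, and (a) holds for large $n$.

For (b), the limiting elements define three curves $J_{i,\infty}\subset\C_{\infty}$ from $f_{\infty}$ and $g_{\infty}$ as above. They are pairwise disjoint, since the limiting geodesics are disjoint and, by \eqref{eq:nofix}, the six endpoints are distinct. We claim that $M_{n}(J_{i,n})\to J_{i,\infty}$ in the Hausdorff metric of the sphere. On compact parts of the geodesics this is clear. Their tails lie in the forward orbit of one closed disk, independent of $n$, under the corresponding conjugated element. By Lemma \ref{lem:lox} the associated M\"obius maps converge to a loxodromic map. So the images of the tails approach the attracting fixed points uniformly in $n$, which proves the claim.

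At least two of the curves $J_{i,\infty}$ avoid $\infty$, and for these $M_{n}(D_{i,n})$ has bounded diameter. We may assume that the half-planes $T_{n}^{-1}(U_{i,n})$ converge. Take a closed disk $Q$ inside their limit. By \eqref{eq:inside}, the set $M_{n}(D_{i,n}\cap f(\D))$ contains $M_{n}fT_{n}(Q)$ for large $n$, and so it contains a fixed disk. Since $r(x_{n})$ is comparable to $1/|\lambda_{n}|$, this gives (b) for large $n$, a contradiction.
\end{proof}

We now describe a structure on the surface that produces gates for many points at once. Let $c$ be a boundary curve of a compact subsurface $K\subset X$. A \textit{marker} on $c$ is a handle in the interior of $K$ together with a \textit{stalk}. This is an arc in $K$ from a point of $c$, its \textit{foot}, to the crossing point of the handle. The stalk meets $\partial K$ and the handle only at its endpoints.

\begin{definition}[Barrier]
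Let $C\supset\alpha_{0}$ be a compact subset of $X$. An \textit{$L$-barrier for $\phi$ around $C$} is a compact connected subsurface $K$, with $C$ in its interior and with no relatively compact complementary component, together with finitely many markers such that:
\begin{enumerate}[label=(\roman*)]
\item The markers are disjoint from each other and from $C$, and every boundary curve of $K$ carries at least one.
\item The geodesics of the handles, the stalks, and the arcs of $\partial K$ between consecutive feet have length at most $L$ in $X$.
\item Their images under $\phi$ have length at most $L$ in $Y$.
\end{enumerate}
\end{definition}

Nothing is assumed about $\phi$ elsewhere, or about the total length of $\partial K$.

\begin{lemma}\label{lem:barriergate}
If $K$ is an $L$-barrier, then every $\xi\in\Sone\setminus\Lambda_{K}$ has a $9L$-gate at some $(x,y)$ with $x\in\partial\widetilde{K}$.
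\end{lemma}

\begin{proof}
The point $\xi$ lies in the gap cut off by a boundary line $\widetilde{c}$ of $\widetilde{K}$. Let $x_{k}$, $k\in\Z$, be the lifts of feet on $\widetilde{c}$, in order. Let $a_{k},b_{k}\in G$ be the elements given by going up the stalk from $x_{k}$, around one of the two geodesics of the handle, and back. Their axes cross. Let $R_{k}$ be the ray that starts at $x_{k}$, follows the stalk, and then follows the axis of $a_{k}$ to $a_{k}^{+}$.

A regular neighborhood of the graph formed by $c$ and its markers has essential boundary, so the preimage of this graph is a forest. Hence the rays $R_{k}$ are disjoint and the $a_{k}$ have distinct axes. All the rays leave $\widetilde{c}$ on the side of $\widetilde{K}$. So the points $a_{k}^{+}$ form a monotone sequence in the arc complementary to the gap. By periodicity they tend to the endpoints of $\widetilde{c}$ as $k\to\pm\infty$.

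The geodesic $\widetilde{\alpha}_{0}$ lies on the same side of $\widetilde{c}$ and misses all the rays. Its endpoints therefore lie between $a_{j}^{+}$ and $a_{j+1}^{+}$ for some $j$. For $i=0,1,2$ the geodesic from $a_{j-i}^{+}$ to $a_{j+1+i}^{+}$ separates $\widetilde{\alpha}_{0}$ from the gap, and hence $0$ from $\xi$.

Let $x=x_{j}$, and let $y$ be its image under the lift of $\phi$. For $j-2\leq k\leq j+3$, the elements $a_{k},b_{k}$ are represented by loops at $x$ of length at most $2(3L+L)+L$. The images of these loops satisfy the same bound. So these six pairs form a $9L$-gate.
\end{proof}

\begin{proposition}[Barriers give solutions]\label{prop:criterion}
Suppose there is $L$ such that, for every compact $C\supset\alpha_{0}$, some homeomorphism isotopic to $\phi$ has an $L$-barrier around $C$. Then $\phi$ has a solution. It is unique up to a M\"obius transformation, and its curve has zero area.
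\end{proposition}

\begin{proof}
Let $K_{n}$ be $L$-barriers around the sets of a compact exhaustion, and let $\Lambda=\bigcup_{n}\Lambda_{K_{n}}$. If $\xi\notin\Lambda$, then by Lemma \ref{lem:barriergate} it has $9L$-gates with $d(0,x)$ arbitrarily large.

If $\xi\in\Lambda$, the same is true with a constant that depends on $\xi$. Indeed, $\xi$ is conical, so there are $\gamma_{m}\in G$ with $\gamma_{m}(0)\to\xi$ such that $\gamma_{m}^{-1}(0)$ and $\gamma_{m}^{-1}(\xi)$ converge to distinct points of $\Sone$. Choose six elements with distinct axes, with three attracting points in each of the two arcs between these points. Choose for each of them an element with a crossing axis. For large $m$, the conjugates by $\gamma_{m}$ form a gate for $\xi$ at $(\gamma_{m}(0),\gamma'_{m}(0))$, with a constant independent of $m$.

\textit{Existence.} Let $(f,g)$ be a weak solution, as given by Proposition \ref{prop:weak}. By Lemma \ref{lem:gate}, every $\xi$ has gates with some $D_{i}$ of arbitrarily small diameter. By \eqref{eq:inside}, $f$ has a limit at $\xi$ and $g$ has the same limit at $h(\xi)$. So $f$ and $g$ extend continuously, and $f=g\circ h$ on $\Sone$.

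Suppose that $f(\xi)=f(\eta)=p$ with $\xi\neq\eta$. The image of the geodesic from $\xi$ to $\eta$, together with $p$, is a Jordan curve, and $g(\D^{*})$ lies on one side of it. One of the two half-planes bounded by the geodesic is mapped to the other side. Let $I\subset\Sone$ be the arc that borders this half-plane. Then $f(I)=g(h(I))$ lies in the closure of both sides, hence on the curve, hence $f(I)=\{p\}$. This is impossible for a univalent map. So $J=f(\Sone)$ is a Jordan curve and $(f,g)$ is a solution.

\textit{Area.} The limit set of $\rho(G_{K_{n}})$ is $f(\Lambda_{K_{n}})$. By Lemma \ref{lem:lox} and Theorem \ref{thm:schottky} it lies on a quasicircle. So $f(\Lambda)$ is contained in a countable union $E$ of quasicircles, which has zero area. If $\xi\notin\Lambda$, then $f(\xi)$ lies in arbitrarily small domains $D_{i}$ that satisfy \eqref{eq:fat}, so it is not a density point of $J$. Hence $J$ has zero area.

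\textit{Uniqueness.} Let $(f_{1},g_{1})$ be another normalized solution. The maps $f_{1}\circ f^{-1}$ and $g_{1}\circ g^{-1}$ fit together to form a homeomorphism $F$ of the sphere that fixes $\infty$ and is conformal off $J$. For any gate, $F$ maps the domains $D_{i}$ of one solution onto those of the other.

Let $H$ work in Lemma \ref{lem:gate} for both solutions and the constant $9L$. Each solution satisfies \eqref{eq:fat} for two of the three indices, so some index works for both. Thus every point of $J\setminus E$ has arbitrarily small neighborhoods $D_{i}$ such that $D_{i}$ and $F(D_{i})$ have eccentricity at most $2H^{2}$. At points off $J$ we can use small disks. By Theorem \ref{thm:ecc}, $F$ is quasiconformal. It is conformal almost everywhere, so it is a M\"obius transformation.
\end{proof}

\section{Finding barriers. Proof of the main theorem}\label{sec:finding}

We now show that a homeomorphism can be given a barrier without changing it on a prescribed compact set. The first step is a combinatorial model for a surface with uniform handles.

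\begin{lemma}\label{lem:graph}
There are an integer $\Delta$ and a locally finite decomposition of $X$ into one-holed tori $T_{v}$, rectangular bands attached to the tori along two opposite sides, and disks, with the following properties.
\begin{enumerate}[label=(\roman*)]
\item The graph $\mathcal{G}$ whose vertices are the tori and whose edges are the bands is connected and has degree at most $\Delta$.
\item The boundary of each torus and of each band has length at most $\Delta$, and a unit ball meets at most $\Delta$ tori.
\item Each $T_{v}$ contains a handle of length at most $\Delta$. Every point of $\partial T_{v}$ is joined in $T_{v}$ to its crossing point by an arc of length at most $\Delta$ that meets the handle only there.
\end{enumerate}
\end{lemma}

\begin{proof}
Among the handles that satisfy the length bound in the definition of uniform handles, take a maximal family with mutual distances at least $1$. Every point is within bounded distance of this family. Since the injectivity radius is bounded below, $X$ has a triangulation by small geodesic triangles such that a unit ball meets boundedly many of them. Put it in general position and overlay the chosen handles. Each triangle is cut by boundedly many chords. We obtain a cell decomposition with short edges and boundedly many cells in each unit ball. In particular, every vertex is a bounded number of edges away from a chosen handle.

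Join each vertex that is not on a chosen handle to a neighbor that is fewer edges away from the handles. This enlarges the handles to disjoint subgraphs of bounded size that contain all the vertices, each consisting of a handle with trees attached. Let the $T_{v}$ be thin regular neighborhoods of these subgraphs, and let the bands be thin neighborhoods of the remaining edges. What is left is a union of disks. The arcs in (iii) are found by following the sides of the subgraph.
\end{proof}

Let $\mathcal{H}\subset\mathcal{G}$ be a finite connected subgraph with at least one edge. We define $K(\mathcal{H})$ to be the union of its tori and bands with all relatively compact components of their complement. This subsurface grows with $\mathcal{H}$. It contains any given compact set in its interior once $\mathcal{H}$ is large enough.

A boundary curve of $K(\mathcal{H})$ alternates between sides of bands and arcs on the tori, which we call \textit{corners}. A torus has at most $\Delta$ corners in total.

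\begin{lemma}[Finding barriers]\label{lem:find}
Let $X,Y$ be as in Theorem \ref{thm:main}. There is $L$ such that, for every homeomorphism $\phi\colon X\to Y$ and every compact $C\supset\alpha_{0}$, some homeomorphism that equals $\phi$ on $C$ has an $L$-barrier around $C$.
\end{lemma}

\begin{proof}
Let $\Delta$ work in Lemma \ref{lem:graph} for both surfaces. Enlarge $C$ to a compact connected subsurface such that each component $V$ of $X\setminus C$ has connected boundary and has either one end or a Cantor set of ends.

Choose finite connected subgraphs $\mathcal{H}_{X}$ and $\mathcal{H}_{Y}$ such that $K_{X}=K(\mathcal{H}_{X})$ contains $C$, and every torus that meets $C$, in its interior. Require the same of $K_{Y}=K(\mathcal{H}_{Y})$ and $\phi(C)$. We enlarge the subgraphs in three steps, working in each $V$ and $\phi(V)$ separately. The surfaces $K_{X}\cap\overline{V}$ and $K_{Y}\cap\phi(\overline{V})$ stay connected throughout, since $\partial V$ is connected.

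\textit{Step 1: the number of complementary components.} If $V$ has one end, then $V\setminus K_{X}$ and $\phi(V)\setminus K_{Y}$ are both connected. Otherwise, take the side with fewer components and add edges to the subgraph there one at a time, keeping it connected, in an order that exhausts that side. Each addition raises the number of components by $0$ or $1$. This number tends to infinity, because there are infinitely many ends. We stop when the two numbers agree, and pair the components in any way.

\textit{Step 2: connected boundaries.} Suppose that a complementary component $U$ has more than one boundary curve. Removing the open disks of the decomposition does not disconnect $\overline{U}$. So there is a simple edge path through $U$ that joins two different boundary curves. Adding this path merges the two curves and keeps $U$ connected. We repeat this until every complementary component has a single boundary curve. The boundary curves of $K_{X}$ and $K_{Y}$ are now paired.

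\textit{Step 3: genus and length.} By K\"onig's lemma, every complementary component $U$ contains an infinite simple edge path that starts at the subgraph and never returns to it. Adding its first $N$ edges raises the genus by $N$ and the number of corners on $\partial U$ by $2N$. The component remains connected, with one boundary curve.

Do this in every component, in both surfaces, with the same $N$. For each $V$, lengthen one of these paths by the amount needed to give $K_{X}\cap\overline{V}$ and $K_{Y}\cap\phi(\overline{V})$ the same genus. This amount does not depend on $N$. So if $N$ is large, the numbers of corners $\ell_{1},\ell_{2}$ on any two paired curves satisfy
$$ \Delta\leq\min(\ell_{1},\ell_{2})\qquad\text{and}\qquad\max(\ell_{1},\ell_{2})\leq2\min(\ell_{1},\ell_{2}).$$

\textit{The markers.} For two paired curves, let $n=\lfloor\min(\ell_{1},\ell_{2})/\Delta\rfloor$. Divide the corners of each curve into $n$ consecutive groups, each with between $\Delta$ and $4\Delta$ corners. In either surface, any $k$ groups contain at least $k\Delta$ corners, so they involve at least $k$ different tori. By Hall's marriage theorem we can select one corner from each group so that all selected corners lie on different tori.

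Join each selected corner to the handle of its torus, using Lemma \ref{lem:graph}(iii). This gives disjoint markers, which avoid $C$ and $\phi(C)$ respectively. Paired curves carry the same number of markers. The arcs between consecutive feet have length at most $L=16\Delta^{2}$.

\textit{The homeomorphism.} Name and orient the two geodesics of each handle so that they cross positively and the stalk arrives in the first quadrant. Then two paired curves with their markers are isomorphic as ribbon graphs. The isomorphism extends to their regular neighborhoods in $K_{X}$ and $K_{Y}$.

Each such neighborhood has just one boundary curve besides the original one. So removing them from $K_{X}\cap\overline{V}$ and $K_{Y}\cap\phi(\overline{V})$ leaves two connected surfaces. These have the same genus and the same number of boundary curves. By the classification of compact surfaces, our map extends to a homeomorphism $K_{X}\to K_{Y}$ that equals $\phi$ on $C$.

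Finally, two paired complementary components each have one boundary curve. Their spaces of ends are both points or both Cantor sets, and all their ends are accumulated by genus. By the classification of non-compact surfaces \cite{Richards}, the map extends over them. The result is a homeomorphism $X\to Y$ for which $K_{X}$ is an $L$-barrier around $C$.
\end{proof}

The main results now follow from Baire's theorem.

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:generic}]
Take $L$ from Lemma \ref{lem:find}, and let $C_{n}\supset\alpha_{0}$ be a compact exhaustion of $X$. Let $\mathcal{O}_{n}\subset\Map(X,Y)$ be the set of classes that have a representative with an $L$-barrier around $C_{n}$. Having a given barrier depends only on the restriction of the map to a compact set, so $\mathcal{O}_{n}$ is open. It is dense by Lemma \ref{lem:find}. Hence $\bigcap_{n}\mathcal{O}_{n}$ is a dense $G_{\delta}$ set, and Proposition \ref{prop:criterion} applies to each of its elements.
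\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:two}]
Given $\phi\colon X\to Y$, the map $[\psi]\mapsto[\phi\circ\psi^{-1}]$ is a homeomorphism from $\Map(X,X)$ onto $\Map(X,Y)$. Apply Theorem \ref{thm:generic} to the pairs $(X,X)$ and $(X,Y)$. Two dense $G_{\delta}$ sets intersect, so there is $\psi$ such that $\psi$ and $\phi\circ\psi^{-1}$ are both uniformizable. Their composition is $\phi$.
\end{proof}

\section{A homeomorphism that is not uniformizable}\label{sec:bad}

We slide the handles on one side of a ray against those on the other side. This is an equivariant form of Oikawa's example of a homeomorphism that is not a welding \cite{Oikawa}. The final energy estimate is of the kind used for circle packings by He and Schramm \cite{HS}.

\begin{proof}[Proof of Theorem \ref{thm:bad}]
Take an infinite simple path $v_{1},v_{2},\dots$ in $\mathcal{G}$, and let $N$ be the union of its tori and bands. Suppose that each $v_{i}$ is labeled left or right. Run a thin half-strip through $N$ so that the handle of $T_{v_{i}}$ lies on the prescribed side of it, and join each handle to that side by a stalk. We can do this so that the stalks, and the distances within the half-strip between consecutive feet, are bounded. The resulting set is a spine of $N$: the complement of its regular neighborhood is a collar of the line $\partial N$.

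Let $S_{1}$ be the spine for the periodic labeling (left, right), and let $S_{2}$ be the spine for the periodic labeling (left, left, right). There is a homeomorphism $S_{1}\to S_{2}$ that maps the half-strip to the half-strip, the $j$-th left marker to the $j$-th left marker, and the $j$-th right marker to the $j$-th right marker. Extend it across the collar so that it is the identity on $\partial N$, and then by the identity to a homeomorphism $\phi$ of $X$.

Lift the half-strip of $S_{1}$ to $\D$. Let $x_{j}$ and $\hat{x}_{j}$ be the $j$-th left and right feet on this lift, and let $y_{j}$ and $\hat{y}_{j}$ be their images under the lift of $\phi$. For some $L$, the handles give $L$-pairs at $(x_{j},y_{j})$ and at $(\hat{x}_{j},\hat{y}_{j})$, and
$$ d(x_{j},x_{j+1})\leq L,\qquad d(x_{j},\hat{x}_{j})\leq L,\qquad d(\hat{y}_{j},y_{2j})\leq L.$$
The half-strip eventually leaves every compact subsurface $K$, so the $x_{j}$ accumulate only in the closure of one gap of $\Lambda_{K}$. These gaps shrink, so $x_{j}$ converges to a point $\xi\in\Sone$.

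Suppose that $\phi$ has a solution $(f,g)$. Put $z_{j}=f(x_{j})$, $r_{j}=r(x_{j})$ and $p=f(\xi)$, so that $z_{j}\to p$. Apply Koebe's distortion theorem and Lemma \ref{lem:gate}(a) along the chain $x_{j},\hat{x}_{j},\hat{y}_{j},y_{2j},x_{2j},x_{2j+1}$. We find a constant $M$ such that, for $j\geq j_{0}$ and $k\in\{2j,2j+1\}$,
$$ |z_{k}-z_{j}|\leq Mr_{j},\qquad M^{-1}\leq r_{k}/r_{j}\leq M.$$
Since $|z_{j}-p|\geq r_{j}$ for all $j$, the distances $|z_{j}-p|$ and $|z_{k}-p|$ are comparable.

The function $u(z)=\log\log(1/|z-p|)$ has finite Dirichlet integral near $p$. After increasing $j_{0}$, the bounds above give $|u(z_{k})-u(z_{j})|\lesssim r_{j}|\nabla u(z_{j})|$. On the disk $\D(z_{j},r_{j}/2)$ the function $|\nabla u|$ is comparable to $|\nabla u(z_{j})|$. These disks have bounded hyperbolic diameter in $f(\D)$, so they have bounded overlap by Lemma \ref{lem:graph}(ii). Hence
$$ \sum_{k\geq2j_{0}}\big|u(z_{k})-u(z_{\lfloor k/2\rfloor})\big|^{2}<\infty.$$

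Let $m_{n}$ be the average of $u(z_{k})$ over $2^{n}j_{0}\leq k<2^{n}(j_{0}+1)$. By the Cauchy--Schwarz inequality, $|m_{n+1}-m_{n}|\lesssim2^{-n/2}$, so the sequence $m_{n}$ is bounded. But $u(z_{k})\to\infty$ because $z_{k}\to p$. This contradiction shows that $\phi$ is not uniformizable.
\end{proof}

\end{document}
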